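\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbR}{\mathbb R}

\begin{document}

\title{The symmetric closure of an ordered field, through its rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 12J15; Secondary: 03C64, 06A05}
\keywords{Real closed fields, symmetric cuts, symmetric closure, rank,
lexicographic orders}

\begin{abstract}
We give a short proof of Shelah's theorem that every ordered field has a
symmetric closure: a prime extension, unique up to isomorphism, in which
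nested sequences of closed bounded intervals of any length have nonempty
intersection. The closure is obtained by enlarging the rank of the field in
an explicit way and taking a maximal field of the new rank.
\end{abstract}

\maketitle

\section{Introduction}

Can a non-archimedean ordered field have the property that every nested
transfinite sequence of closed bounded intervals has a common point? The
question is due to Csirmaz, and Shelah \cite{Sh} showed that such fields,
called \emph{symmetrically complete}, are plentiful. The endpoints of a nested
sequence without a common point define a cut with the same cofinality on both
sides, and every such \emph{symmetric} cut arises in this way. So the property
says that there are no symmetric cuts. Our purpose is to give a simpler proof
of the main theorem of \cite{Sh}.

\begin{theorem}\label{main}
Let $K$ be an ordered field.

\noindent 1) There is a symmetrically complete real closed field
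$K^+\supseteq K$ which fills no asymmetric cut of $K$, and
$|K^+|\le 2^{|K|+\aleph_1}$.

\noindent 2) $K^+$ embeds over $K$ into every symmetrically complete ordered
field containing $K$.

\noindent 3) Every symmetrically complete extension of $K$ which embeds over
$K$ into $K^+$ is isomorphic to $K^+$ over $K$. In particular, there is up to
isomorphism over $K$ just one symmetrically complete extension with property 2).
\end{theorem}

The bound announced in the introduction of \cite{Sh} is $2^{|K|^++\aleph_1}$.
Part 3) is the uniqueness statement in the form of
\cite[Proposition 4.1(2)(iv)]{Sh}, where its proof is omitted. For the side
remark in Shelah's statement, on the presence of asymmetric cuts, see
\ref{side}.

We work with the \emph{rank} $\Gamma(F)$ of a field $F$. This is the linear
order obtained from $\{x\in F:x\ge2\}$ by identifying two elements when each is
below a power of the other. The plan is as follows.
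\begin{enumerate}
\item[$(a)$] Filling a symmetric cut of a real closed field can add points to
its rank only in certain cuts, which we call balanced.
\item[$(b)$] We remove the balanced cuts of $\Gamma(K)$ in a single step, by
inserting in each one either a point or a copy of one fixed order
$Q\subseteq[0,1]^{\omega_1}$.
\item[$(c)$] By $(a)$, a maximal field of the resulting rank is symmetrically
complete. This is $K^+$.
\item[$(d)$] Filling an asymmetric cut always enlarges the rank. It follows
that embeddings and isomorphisms of ranks lift to symmetrically complete
fields, so 2) and 3) reduce to a back-and-forth argument for $Q$.
\end{enumerate}

We know of two earlier proofs of existence. Shelah realizes maximal independent
families of symmetric cuts repeatedly, and shows that the process stops by
comparing two invariants, height and depth, and analyzing five kinds of cuts.
The closest work to ours is that of Kuhlmann, Kuhlmann and Shelah \cite{KKS}.
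They characterize symmetrically complete fields by computing the cofinalities
of cuts, construct suitable linear orders, and pass to Hahn products and power
series fields. Their extension theorem gives existence, but does not address
unfilled cuts, primeness or uniqueness. The idea of reducing the problem to
the rank is theirs, as is the condition to impose on it. Here maximality and
$(a)$ take the place of the power series and the classification of cuts, and
the economical choice in $(b)$ yields the rest of the theorem.

Some other debts should be recorded. Lemma \ref{transfer} is the monotonicity
argument of \cite[\S2]{Sh}, and Lemma \ref{size} plays the role of Shelah's
depth estimates. Lemma \ref{monomial} is standard valuation theory. Lemma
\ref{group} is a form of the known relation between asymmetric cuts and edges
of cosets of convex subgroups; see \cite[\S3]{KKS} and the survey \cite{Ku}.
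Maximal fields with given archimedean classes go back to Hahn \cite{Hahn}, and
lexicographic orders with prescribed cofinalities to Hausdorff \cite{Hau}. An
earlier theorem deducing isomorphism of real closed fields from isomorphism of
their archimedean classes, under a hypothesis on cuts, is due to Pestov
\cite{Pe}. We use no result of these papers. Apart from the compactness
theorem, the proof relies only on Facts \ref{rcf} and \ref{ER}.

\section{Real closed fields}

\begin{notation}
Fields and groups are ordered, groups are abelian, and embeddings preserve the
order. ``Countable'' includes finite and empty.
\end{notation}

\begin{fact}[see \cite{BCR,vdD}]\label{rcf}
1) An embedding of a field into a real closed field extends uniquely to its
real closure.

\noindent 2) Every cut of a real closed field $F$ is filled by some $x$ in an
extension, and the cut determines the ordered field $F(x)$ over $F$.

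\noindent 3) If $F$ is real closed, each element of the real closure of $F(x)$
is $f(x)$ for a semialgebraic function $f$ defined over $F$. Finitely many
points of $F$ divide the line into open intervals on each of which $f$ is
continuous and either constant or strictly monotone, both in $F$ and in its
real closed extensions.
\end{fact}

\begin{fact}[the case $(2^\mu)^+\to(\mu^+)^2_2$ of \cite{ER}]\label{ER}
For infinite $\mu$, a linear order with more than $2^\mu$ elements contains a
strictly monotone sequence of length $\mu^+$.
\end{fact}

\subsection{Cuts}

\begin{definition}
1) A \emph{cut} of a linear order $X$ is a partition $C=(C^-,C^+)$ of $X$ with
$C^-<C^+$; a side may be empty. Its \emph{cofinality} is the pair
$(\kappa,\lambda)$, where $\kappa$ is the cofinality of $C^-$ and $\lambda$ the
coinitiality of $C^+$. The values $0$ and $1$ are allowed.

\noindent 2) $C$ is \emph{symmetric} if $\kappa=\lambda$, and \emph{asymmetric}
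otherwise. It is \emph{balanced} if both sides are nonempty and
$\kappa+\aleph_0=\lambda+\aleph_0$.

\noindent 3) If $X\subseteq Y$, a point $y\in Y$ \emph{fills} $C$ when
$C^-<y<C^+$. We write $Y[C]$ for the set of such points.
\end{definition}

In a field, the cofinalities of a symmetric cut are infinite. The following is
immediate from the definitions.

\begin{obs}\label{over}
Let $C$ be a cut of $X\subseteq Y$ of cofinality $(\kappa,\lambda)$. The cuts
of $Y$ which restrict to $C$ correspond to the cuts of $Y[C]$. Corresponding
cuts have the same cofinality, except that an empty lower side in $Y[C]$ counts
as $\kappa$ and an empty upper side as $\lambda$. In particular, if $C$ is not
filled then $Y$ has a cut of cofinality $(\kappa,\lambda)$. So a symmetrically
complete field fills all symmetric cuts of its subfields.
\end{obs}

\begin{lemma}\label{transfer}
If $x$ fills a symmetric cut of a real closed field $F$, then so does every
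$y\notin F$ in the real closure of $F(x)$.
\end{lemma}

\begin{proof}
Write $y=f(x)$ as in \ref{rcf}(3). There are $a<x<b$ in $F$ such that $f$ is
continuous and, since $y\notin F$, strictly monotone on $[a,b]$. So $f$ maps
this interval of $F$ onto an interval of $F$, and carries the cut of $x$ to the
cut of $y$, possibly exchanging the sides.
\end{proof}

\subsection{The rank}

For a group $G$ let $[G]$ be the linear order of its archimedean classes:
$[g]\le[h]$ if $|g|\le n|h|$ for some $n$. Its least element is $[0]$. In a
field $F$, the \emph{values} $v(x)=[x]$, for $x\ne0$, form a group $vF$ with
$v(xy)=v(x)+v(y)$. Note that larger elements have larger values.

\begin{definition}
The \emph{rank} of $F$ is $\Gamma(F)=[vF]$. For $x\neq0$ let $\rho(x)=[v(x)]$.
\end{definition}

Thus $\Gamma(F)=\{\rho(x):x\ge2\}$, with least element $0=\rho(2)$. For
$x,y\ge2$ we have $\rho(x)\le\rho(y)$ iff $x\le y^n$ for some $n$. When
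$F\subseteq L$ we regard $\Gamma(F)$ as a subset of $\Gamma(L)$.

\begin{lemma}\label{monomial}
1) Let $y_i\ge2$ $(i\in I)$ lie in an extension of $F$, with the $\rho(y_i)$
distinct and outside $\Gamma(F)$. Then the $y_i$ are algebraically independent
over $F$, the rank of $F(y_i:i\in I)$ is $\Gamma(F)\cup\{\rho(y_i):i\in I\}$,
and the ordering of this rank, with that of $F$, determines the ordering of
$F(y_i:i\in I)$.

\noindent 2) Algebraic extensions do not change the rank.

\noindent 3) Every linear order $\Delta\supseteq\Gamma(F)$ with least element
$0$ is the rank of an extension of $F$.
\end{lemma}

\begin{proof}
1) The quotient of two different terms of a polynomial in the $y_i$ over $F$
has value $v(c)+\sum k_iv(y_i)$, where $c\in F$ and the integers $k_i$ are not
all zero. The nonzero summands lie in distinct classes, so the sum is nonzero
and has the sign of the summand of largest class. Hence a nonzero polynomial
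has just one term of largest value, and the stated data determine which term it
is. The polynomial has the sign and the value of this term. So every value of
$F(y_i:i\in I)$ has the form $v(c)+\sum k_iv(y_i)$, and all three assertions
follow.

2) By 1), an element $y\ge2$ with $\rho(y)\notin\Gamma(F)$ is transcendental.

3) By 1) it suffices to find $y_\delta\ge2$ in an extension, for
$\delta\in\Delta\setminus\Gamma(F)$, such that for all $n$ and all $a\ge2$ in $F$
\[
y_\delta^n<y_\varepsilon\ \text{ if }\delta<\varepsilon,\qquad
a^n<y_\delta\ \text{ if }\rho(a)<\delta,\qquad
y_\delta^n<a\ \text{ if }\delta<\rho(a).
\]
Finitely many of these conditions can be met in $F$ itself. Take the relevant
$\delta$ in increasing order, and let $y_\delta$ be a high power of the largest
of $2$, the earlier $y$'s, and the relevant $a$ with $\rho(a)<\delta$. Now use
compactness.
\end{proof}

\begin{lemma}\label{balanced}
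Let $F$ be real closed.

\noindent 1) If $F$ is symmetrically complete, $\Gamma(F)$ has no balanced cut.

\noindent 2) Let $y\ge2$ lie in an extension of $F$, with
$\rho(y)\notin\Gamma(F)$. Then $y$ fills a symmetric cut of $F$ iff $\rho(y)$
fills a balanced cut of $\Gamma(F)$.
\end{lemma}

\begin{proof}
Given a cut $C$ of $\Gamma(F)$ with $0\in C^-$, of cofinality
$(\kappa,\lambda)$, let $\hat C$ be the cut of $F$ with upper side
$\{a\ge2:\rho(a)\in C^+\}$. For $a\ge2$, the powers $a^n$ are cofinal in
$\{b\ge2:\rho(b)=\rho(a)\}$, and if $\rho(a)\ne0$ the roots $a^{1/n}$ are
coinitial in it. So $\hat C$ has cofinality
$(\kappa+\aleph_0,\lambda+\aleph_0)$, unless $C^+$ and $\hat C^+$ are empty.
Thus $\hat C$ is symmetric iff $C$ is balanced. This gives 1), and also 2),
since $y$ fills $\hat C$ when $\rho(y)$ fills $C$.
\end{proof}

To obtain maximal fields of a given rank we need a bound on their size. For an
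uncountable cardinal $\mu$, call a linear order \emph{$\mu$-short} if every
weakly monotone sequence of length $\mu^+$ in it is eventually constant.
Equivalently, it has no strictly monotone sequence of that length.

\begin{lemma}\label{size}
If $\Gamma(F)$ is $\mu$-short, then $|F|\le2^\mu$.
\end{lemma}

\begin{proof}
We show that a group $G$ is $\mu$-short whenever $[G]$ is. Applied to $vF$ and
then to $F$, this shows that $F$ is $\mu$-short, and Fact \ref{ER} finishes the
proof.

Suppose $\langle a_i:i<\mu^+\rangle$ is strictly monotone in $G$; changing
signs, we may take it to be increasing. For fixed $i$, the class $[a_j-a_i]$
increases weakly with $j>i$, so it has an eventual value $\gamma_i$. The
$\gamma_i$ decrease weakly, so they have an eventual value $\gamma$. Passing to
a subsequence, we may assume $[a_j-a_i]=\gamma$ for all $i<j$. Let
$e=a_{\omega_1}-a_0$. For each $i<\omega_1$ there is $n$ with
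$n(a_{i+1}-a_i)\ge e$, and some $n$ serves for $n+1$ values of $i$. Adding
these inequalities gives $ne\ge(n+1)e$, which is absurd.
\end{proof}

\subsection{Asymmetric cuts}

This subsection is not needed for the existence of symmetrically complete
extensions. We use it for the remaining assertions of the theorem.

\begin{lemma}\label{group}
Let $G\subseteq H$ be groups. If $x\in H$ fills an asymmetric cut $C$ of $G$,
then $[x-c]\notin[G]$ for some $c\in G$.
\end{lemma}

\begin{proof}
Suppose not. Call $[a,b]$ a \emph{bracket} if $a\in C^-$ and $b\in C^+$. For
each $c\in G$ there is $d\in G$ with $|x-c|<d$ and $[d]=[x-c]$, and then
$[c-d,c+d]$ is a bracket.

Assume first that for each bracket there is another of at most half its length.
Starting from $[c-d,c+d]$, we reach a bracket shorter than $|x-c|$. So each
$c\in G$ is farther from $x$ than some point of $C^-$ and some point of $C^+$.
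The sets $x-C^-$ and $C^+-x$ are then both coinitial in their union, and $C$ is
symmetric.

Otherwise, fix a bracket $[a,b]$ for which there is no such shorter one. The
reflection $t\mapsto t'=a+b-t$ exchanges $C^-$ and $C^+$. Indeed, if
$t,t'\in C^-$, the lengths of the brackets $[t,b]$ and $[t',b]$ add up to
$b-a$, contrary to our choice; if $t,t'\in C^+$, use $[a,t]$ and $[a,t']$.
Again $C$ is symmetric.
\end{proof}

\begin{lemma}\label{new}
If $x$ fills an asymmetric cut of a field $F$, then some $y\ge2$ in $F(x)$
fills an asymmetric cut of $F$ and has $\rho(y)\notin\Gamma(F)$.
\end{lemma}

\begin{proof}
Lemma \ref{group} for the additive group gives $z=|x-c|$, with $c\in F$, such
that $v(z)\notin vF$. The cut of $z$ in $F$ is asymmetric. Hence so is its cut
in the multiplicative group $F^{>0}$, which has the same cofinality unless its
lower side is empty. Lemma \ref{group} for this group gives $b\in F^{>0}$ such
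that $y=\max(z/b,b/z)$ lies in a new multiplicative archimedean class. The cut
of $y$ is again asymmetric. Since $v(z)\ne v(b)$, the element $y$ is infinitely
large, and so $\rho(y)\notin\Gamma(F)$.
\end{proof}

\begin{conclusion}\label{same}
If $F\subseteq L$ have the same rank, every element of $L\setminus F$ fills a
symmetric cut of $F$. By \ref{monomial}(2) this applies to the real closure of
$F$. In particular, symmetrically complete fields are real closed.
\end{conclusion}

\section{Linear orders}

\begin{definition}
A linear order is \emph{skew} if $\kappa+\aleph_0\ne\lambda+\aleph_0$ for the
cofinality $(\kappa,\lambda)$ of each of its cuts, including those with an
empty side.
\end{definition}

These are the ``extremely symmetrically complete'' orders of \cite{KKS}. By
\ref{over}, a skew order fills every cut of each of its countable subsets. Also
by \ref{over}, if a cut $C$ of $X\subseteq Y$ has both cofinalities countable,
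then
\begin{enumerate}
\item[$(*)$] $Y[C]$ is skew iff $\kappa+\aleph_0\ne\lambda+\aleph_0$ for every
cut of $Y$ which restricts to $C$.
\end{enumerate}

\begin{definition}
Let $P=[0,1]^{\omega_1}$, ordered lexicographically. Let $Q$ be the set of
sequences in $P$ which are neither eventually $0$ nor eventually $1$.
\end{definition}

\begin{lemma}\label{Q}
1) $P$ is $\aleph_1$-short. So each subset of $P$ has cofinality and
coinitiality at most $\aleph_1$.

\noindent 2) $Q$ is skew.
\end{lemma}

\begin{proof}
1) Take a monotone sequence of length $\omega_2$. By induction each coordinate
is eventually constant, since it is a monotone sequence of reals once the
earlier coordinates have stabilized. There are only $\aleph_1$ coordinates.

2) Let $p\in P$. For $\beta<\omega_1$ and rational $q$ with $0\le q<p(\beta)$,
let $p_{\beta,q}\in Q$ agree with $p$ below $\beta$, equal $q$ at $\beta$, and
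equal $1/2$ afterwards. These points are cofinal below $p$. If $p$ is eventually
$0$, there are only countably many of them. If not, any countable set of points
below $p$ is bounded by $p_{\beta,0}$ for a large $\beta$ with $p(\beta)>0$.
Thus $\{r\in Q:r<p\}$ has countable cofinality iff $p$ is eventually $0$.
Symmetrically, $\{r\in Q:r>p\}$ has countable coinitiality iff $p$ is
eventually $1$.

Every subset of $P$ has a supremum, found coordinate by coordinate. Given a cut
$C$ of $Q$, let $p=\sup C^-$. If $p\in Q$, one cofinality of $C$ is $1$ and the
other is uncountable. If $p\notin Q$, then $p$ is eventually $0$ or eventually
$1$, but not both. So again exactly one cofinality of $C$ is countable.
\end{proof}

\begin{definition}\label{plus}
For a linear order $\Gamma$, let $\Gamma^+$ be obtained by inserting in each
balanced cut of $\Gamma$
\begin{enumerate}
\item[$(a)$] a copy of $Q$, if its cofinalities are countable;
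\item[$(b)$] a single point, if they are uncountable (and so equal).
\end{enumerate}
\end{definition}

\begin{lemma}\label{closed}
$\Gamma^+$ has no balanced cut, and is $\mu$-short for all
$\mu\ge|\Gamma|+\aleph_1$.
\end{lemma}

\begin{proof}
A cut of $\Gamma^+$ with nonempty sides restricts to a cut $C$ of $\Gamma$ with
nonempty sides. If $C$ is not balanced, nothing was inserted and the cofinality
is unchanged. In case $(a)$ use $(*)$ and \ref{Q}(2). In case $(b)$ the
cofinality is $(\kappa,1)$ or $(1,\kappa)$ with $\kappa$ uncountable.

Along a strictly monotone sequence of length $\mu^+$, the position relative to
$\Gamma$ changes at most $\mu$ times. So a tail would lie in a single inserted
piece, contradicting \ref{Q}(1).
\end{proof}

The next lemma is the source of both primeness and uniqueness.

\begin{lemma}\label{bf}
Let $X\subseteq P$ and $Y$ be skew. Then $X$ embeds into $Y$. If also
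$Y\subseteq P$, then $X\cong Y$.
\end{lemma}

\begin{proof}
We build an increasing continuous chain of isomorphisms
$f_\alpha:X_\alpha\to Y_\alpha$ $(\alpha\le\omega_1)$ between subsets of $X$ and
$Y$, with $f_0$ empty, such that:
\begin{enumerate}
\item[$(a)$] for $\alpha<\omega_1$, all cuts of $X_\alpha$ have countable
cofinalities;
\item[$(b)$] points of $X$ which fill the same cut of $X_\alpha$ agree in all
coordinates below $\alpha$; if $Y\subseteq P$, the same holds for $Y$ and
$Y_\alpha$.
\end{enumerate}
Both conditions persist at limits. Given $f_\alpha$, consider a cut $C$ of
$X_\alpha$. The sets $I=X[C]$ and $J=Y[f_\alpha(C)]$ are skew, by $(a)$ and
$(*)$. By $(b)$, for each rational $q$ the set $\{x\in I:x(\alpha)<q\}$ is the
lower side of a cut of $I$. The cofinalities of this cut are at most
$\aleph_1$, so by skewness one of them is countable. Choose a countable set
cofinal in its lower side or coinitial in its upper side, and let $S$ be the
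union of these sets over all $q$. Then $S$ separates any two points of
$I\setminus S$ which differ at coordinate $\alpha$. If $Y\subseteq P$, choose
$T\subseteq J$ in the same way; otherwise let $T=\emptyset$.

Since $I$ and $J$ fill all cuts of their countable subsets, we can map $S$ into
$J$, and then $T$ back into $I$, one point at a time. This gives an isomorphism
between countable subsets of $I$ and $J$ containing $S$ and $T$ respectively.
Add these isomorphisms, one for each $C$, to $f_\alpha$. The result
$f_{\alpha+1}$ satisfies $(a)$ and $(b)$.

Let $f=f_{\omega_1}$, and suppose $x\in X$ fills a cut $C$ of $X_{\omega_1}$,
of cofinality $(\kappa,\lambda)$. By $(b)$, $x$ is the only point filling $C$,
so $X$ has cuts of cofinalities $(\kappa,1)$ and $(1,\lambda)$. As $X$ is skew,
$\kappa$ and $\lambda$ are uncountable, hence both equal $\aleph_1$. As $Y$ is
skew, some point of $Y$ fills $f(C)$, and we send $x$ to it. This extends $f$
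to an embedding of $X$ into $Y$. If $Y\subseteq P$, the same argument shows that
each $y\in Y\setminus Y_{\omega_1}$ is the only point filling its cut, and that
the corresponding cut of $X_{\omega_1}$ is filled in $X$. So the embedding is
onto.
\end{proof}

\begin{proposition}\label{orders}
Suppose $\Delta\supseteq\Gamma$ has no balanced cut. Then $\Gamma^+$ embeds
into $\Delta$ over $\Gamma$. If also $\Delta\subseteq\Gamma^+$, then
$\Gamma^+\cong\Delta$ over $\Gamma$.
\end{proposition}

\begin{proof}
Treat each balanced cut $C$ of $\Gamma$ separately. If its cofinalities are
uncountable, $\Delta[C]$ is nonempty by \ref{over}, and it is a single point
when $\Delta\subseteq\Gamma^+$. If they are countable, $\Delta[C]$ is skew by
$(*)$, and we apply \ref{bf} to $Q$ and $\Delta[C]$.
\end{proof}

\section{Proof of the Theorem}

We may assume that $K$ is real closed. Indeed, by \ref{same} its real closure
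is contained in every symmetrically complete extension of $K$ and fills no
asymmetric cut of $K$. By \ref{over}, such a cut therefore extends to an
asymmetric cut of the real closure, filled by the same elements. Put
$\Gamma=\Gamma(K)$ and $\mu=|K|+\aleph_1$.

\begin{proof}[Proof of \ref{main}(1)]
By \ref{monomial}(3), $K$ has an extension of rank $\Gamma^+$. All such
extensions have at most $2^\mu$ elements, by \ref{closed} and \ref{size}, and
the union of a chain of them is another. So there is one, $K^+$, which has no
proper extension of the same rank. It is real closed by \ref{monomial}(2).

Suppose $K^+$ has a symmetric cut, and fill it by an element $x$ of an
extension. By maximality some $y\ge2$ in $K^+(x)$ has $\rho(y)\notin\Gamma^+$.
By \ref{transfer}, $y$ fills a symmetric cut of $K^+$. By \ref{balanced}(2),
$\rho(y)$ fills a balanced cut of $\Gamma^+$, and there is none. Thus $K^+$ is
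symmetrically complete.

Suppose $K^+$ fills an asymmetric cut of $K$. By \ref{new} and
\ref{balanced}(2), some point of $\Gamma^+$ fills a cut of $\Gamma$ which is
not balanced. This contradicts Definition \ref{plus}.
\end{proof}

For the other two parts we lift maps from ranks to fields.

\begin{lemma}\label{lift}
Let $L$ and $M$ be symmetrically complete extensions of $K$, and let
$\varphi:\Gamma(L)\to\Gamma(M)$ be an embedding over $\Gamma$. Then $L$ embeds
into $M$ over $K$. If $\varphi$ is onto, then $L\cong M$ over $K$.
\end{lemma}

\begin{proof}
For each $\delta\in\Gamma(L)\setminus\Gamma$ choose $y_\delta\in L$ and
$y'_\delta\in M$, both at least $2$, with $\rho(y_\delta)=\delta$ and
$\rho(y'_\delta)=\varphi(\delta)$. By \ref{monomial}(1), the map
$y_\delta\mapsto y'_\delta$ defines an isomorphism over $K$ from a subfield of
$L$ of rank $\Gamma(L)$ onto a subfield of $M$ of rank $\varphi(\Gamma(L))$.
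Extend it to a maximal embedding $f:F\to M$ with $F\subseteq L$. Since $L$ and
$M$ are real closed, so is $F$.

Suppose $x\in L\setminus F$. As $\Gamma(F)=\Gamma(L)$, the cut of $x$ in $F$ is
symmetric by \ref{same}. Its image under $f$ is filled in $M$ by \ref{over}, so
$f$ extends to $F(x)$ by \ref{rcf}(2). This contradicts maximality, so $F=L$.

If $\varphi$ is onto, $f(L)$ and $M$ have the same rank. By \ref{same}, an
element of $M\setminus f(L)$ would fill a symmetric cut of $f(L)\cong L$. Hence
$f(L)=M$.
\end{proof}

\begin{proof}[Proof of \ref{main}(2) and (3)]
Let $M\supseteq K$ be symmetrically complete. Then $\Gamma(M)$ has no balanced
cut, by \ref{balanced}(1). So $\Gamma^+$ embeds into $\Gamma(M)$ over $\Gamma$,
by \ref{orders}, and $K^+$ embeds into $M$ over $K$, by \ref{lift}.

If moreover $M\subseteq K^+$, then $\Gamma(M)\subseteq\Gamma^+$. Now
\ref{orders} gives $\Gamma^+\cong\Gamma(M)$ over $\Gamma$, and \ref{lift} gives
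$K^+\cong M$ over $K$.
\end{proof}

\section{Concluding remarks}

\begin{discussion}\label{side}
Shelah's statement also notes that $K$ and $K^+$ have asymmetric cuts when $K$
does not embed into $\bbR$. In any ordered field the cut just above $0$ is
asymmetric. For non-archimedean $K$, the field $K^+$ even has an asymmetric
Dedekind cut (one with both cofinalities infinite), namely the cut just above
the integers. This cannot be required of $K$ itself, since all Dedekind cuts of
a countable field are symmetric.
\end{discussion}

\begin{discussion}
The proof shows that a field is symmetrically complete iff its rank has no
balanced cut and every proper extension enlarges the rank. One direction is the
argument for \ref{main}(1), and the other is \ref{balanced}(1) with \ref{same}.
This is a counterpart, without spherical completeness, of the characterization
in \cite{KKS}.
\end{discussion}

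\begin{discussion}
The cardinality bound is attained for every non-archimedean $K$ with
$|K|\le\aleph_1$. Indeed, for $\gamma>0$ in $\Gamma^+$, the open interval
$(0,\gamma)$ is skew by $(*)$. By \ref{bf} it contains a copy of $Q$, which has
$2^{\aleph_1}$ elements.
\end{discussion}

\end{document}
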